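\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\cF}{\mathcal{F}}
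\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\title[Reacting particles]{Karlin--McGregor and Pfaffian formulas\\ for reacting particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Particles walk on a line and react on contact, and every destroyed particle walks on as a non-interacting ghost. For annihilation, \'Sniady expressed the joint law of survivors and ghosts as a determinant of one-particle transition probabilities. We determine how far such formulas extend. For any number of species, and any rule by which colliding particles merge or annihilate, this law is a finite combination of Karlin--McGregor products if and only if the rule is associative. For one species that annihilates with probability~$\theta$ and coalesces otherwise, the whole law is encoded in a single Pfaffian, for every~$\theta$. This formula needs only the crossing hypothesis of the Lindstr\"om--Gessel--Viennot lemma, so at $\theta=1$ it removes one of the two hypotheses of the annihilation determinant. On a ring it becomes a sum of two Pfaffians. Finally, we prove that annihilation ghosts must be anonymous: for any number of simple random walks from any distinct even sites, no nonconstant weighting of the collision histories has a Karlin--McGregor formula at large times.
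\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{The problem}

Start $n$ independent simple random walks at even integers $x_1\le\dots\le x_n$, or take any other walks that cannot pass each other without meeting. The probability of reaching given endpoints without a collision is a determinant, by the Karlin--McGregor theorem~\cite{KM} or the Lindstr\"om--Gessel--Viennot (LGV) lemma~\cite{Lin,GV}. If colliding particles react, fewer than $n$ endpoints remain. \'Sniady and Urb\'an~\cite{SU} restored the count for coalescence by letting the absorbed particle continue as a \emph{ghost}, a walker that interacts with nothing. \'Sniady~\cite{Sn} did the same for annihilation, where a collision releases a pair of ghosts. In both cases the probability of a final state~$\cF$, which lists the survivors and the ghosts, has the form
\begin{equation}\label{eq:intro-km}
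\PP(\cF)=\sum_z c(z,\cF)\prod_{I=1}^n p(x_I\to z_I).
\end{equation}
Here $p$ is the one-particle transition probability, $z$ runs over the rearrangements of the $n$ final positions, and the coefficients depend on these positions only through their relative order. We call~\eqref{eq:intro-km} a \emph{Karlin--McGregor formula}. \emph{Which reactions have such a formula, and how much may the ghosts remember?}

The annihilation formula \cite[Theorem~3.1]{Sn} has three limitations that bear on this question. It does not cover mixed coalescence and annihilation. It assumes a second planarity condition in addition to that of the LGV lemma. It also does not record which particles annihilated, and a computation with three particles and five steps \cite[Appendix~A]{Sn} suggests that no formula can. We remove the first two limitations and prove that the third is unavoidable.

\subsection{The ghost algebra}

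The LGV lemma has a well-known proof in the exterior algebra. Attach to a particle at the spacetime point~$v$ the element $\sA(v)=\sum_y p(v\to y)\sA(y)$, and multiply these elements from left to right. A step preserves the product on average. A collision kills it, because $\sA(v)^2=0$.

We replace this last relation by the reaction itself. For instance, if a collision is an annihilation with probability~$\theta$ and a coalescence otherwise, we impose
\[
\sA(v)^2=(1-\theta)\,\mu(v)\sA(v)+\theta\,\nu(v),
\]
where $\mu(v)$ and $\nu(v)$ are the generating functions of one ghost and of a ghost pair released at~$v$. The product $\sA(x_1)\cdots\sA(x_n)$ is then the generating function of all final states. One can read off their probabilities provided that distinct final states remain linearly independent in the resulting \emph{ghost algebra}. This is where associativity enters.

\subsection{Main results}

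\subsubsection{The reaction formula}

A \emph{reaction rule} specifies, for each ordered pair of species $\sA,\sB$, a weighted sum $\sA*\sB$ of outcomes. An outcome is one particle and one ghost, or two ghosts. Ghosts may carry marks that record information about the collision.

\begin{theorem}[Reaction formula, preview]\label{thm:intro-main}
A reaction rule has a Karlin--McGregor formula if and only if $(\sA*\sB)*\sC=\sA*(\sB*\sC)$ for all species $\sA,\sB,\sC$.
\end{theorem}

The precise statement is Theorem~\ref{thm:main}. Sufficiency holds on all planar spacetime graphs and for continuous processes, with coefficients given by an explicit sorting procedure. Necessity holds already for three simple random walks.

\subsubsection{The mixed Pfaffian}

Every rule with one species is associative. For the mixed rule above and test functions $h,f,g$, put
\[
\cZ(x_1,\dots,x_n)=\EE\Bigl[\prod_{\text{survivors }y}h(y)\prod_{\text{single ghosts }c}f(c)\prod_{\text{ghost pairs }(a,b)}g(a,b)\Bigr].
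\]
The coefficients of this polynomial in the values of $h,f,g$ are the probabilities of the individual final states. Let $H_I=\sum_y p(x_I\to y)h(y)$ and $F_I=(1-\theta)\sum_y p(x_I\to y)f(y)$.

\begin{theorem}[Mixed Pfaffian, preview]\label{thm:intro-pf}
For every $\theta$ and every even~$n$ we have $\cZ(x_1,\dots,x_n)=\Pf(M)$, where for $I<J$
\[
M_{IJ}=\cZ(x_I,x_J)-[J\text{ odd}]\,H_IF_J-[I\text{ even}]\,F_IH_J+[I\text{ even}][J\text{ odd}]\,F_IF_J .
\]
\end{theorem}

A bracket equals $1$ if its condition holds and $0$ otherwise. Theorem~\ref{thm:pf} gives the entries explicitly and covers odd~$n$. It assumes only the crossing property of the LGV lemma, and at $\theta=1$ it yields the determinant of~\cite{Sn} under this hypothesis alone (Corollary~\ref{cor:det}). Under the second planarity condition, the same Pfaffian also records the time and place of every annihilation. Theorem~\ref{thm:ring} treats the ring.

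\subsubsection{Example: extinction}

Let $P_{IJ}$ be the probability that two independent walks from $x_I$ and~$x_J$ meet by the final time. Taking $h=0$ and $f=g=1$, we find that four particles all disappear with probability
\[
\theta^2\,(P_{12}P_{34}-P_{13}P_{24}+P_{14}P_{23})+\theta(1-\theta)^2P_{14}.
\]
The first term accounts for two annihilations, and the second for two coalescences followed by an annihilation.

\subsubsection{Ghost anonymity}

For pure annihilation, a \emph{history} records which particles collided, in which order, and which ghost pair each collision produced.

\begin{theorem}[Anonymity, preview]\label{thm:intro-anon}
Fix distinct even starting points for $n$ annihilating simple random walks, the number of collisions, and a strict order of the final positions. Weight the histories by any nonconstant function. Then, at every sufficiently large time, the weighted law of the final positions in this order is not a linear combination of the $n!$ Karlin--McGregor products.
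\end{theorem}

The coefficients here may even depend on the time and on the starting points; see Theorem~\ref{thm:anon}.

\subsection{Prior work}

\subsubsection{Ghost formulas}

The closest results are those of \cite{Sn} and~\cite{SU}, from which we take the ghosts, the spacetime graphs and the two planarity conditions. Each of these papers treats one associative rule by a sign-reversing involution.

\subsubsection{Pfaffian formulas for survivors}

Tribe and Zaboronski \cite[Theorem~3]{TZ11} proved the case $\theta=1$, $g=1$ of Theorem~\ref{thm:intro-pf} for Brownian motion. Our proof follows theirs in checking how a Pfaffian behaves when two of its arguments coincide. For general~$\theta$, Garrod, Poplavskyi, Tribe and Zaboronski~\cite{GPTZ} showed that the survivors of continuous-time walks on~$\ZZ$ form a Pfaffian point process; entrance laws are treated in~\cite{TZ26}. Povolotsky, Tribe and Zaboronski~\cite{PTZa,PTZb} recently discovered that on a ring the intensities of the survivors are combinations of two Pfaffians. For their dynamics, these results already determine the law of the survivors. We add the joint law with the ghosts and the annihilation points, for arbitrary space- and time-dependent weights. Pfaffian structure in spacetime is known for pure annihilation in particular models~\cite{Mat,TYZ}.

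\subsubsection{Algebraic methods}

Free fermions have long been used for annihilation~\cite{Lus}, and three-body relations are the usual criterion for integrability of reaction-diffusion chains~\cite{ADHR}. Le~Doussal and Monthus \cite[Appendix~B]{LM} singled out associative reactions in their renormalization analysis of disordered systems. Counting intersecting paths with values in a noncommutative algebra is familiar from the theory of immanants~\cite{GJ,RS}. The shift by $F/2$ in Lemma~\ref{lem:pf} is a version, with ghosts, of the classical correspondence between coalescence and annihilation~\cite{bAB}.

\subsection{Scope of the method}

The classification concerns rules in which every collision destroys at least one particle, so reactions that may fail to occur on contact are not covered. On the ring we treat one species only. All systems are finite, and we obtain no results on entrance laws. The time threshold in Theorem~\ref{thm:intro-anon} is not explicit.

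\subsection{Organization}

Section~\ref{sec:setup} defines the model. The reaction formula is stated in Section~\ref{sec:formula}, proved in Section~\ref{sec:proof}, and extended to continuous processes in Section~\ref{sec:continuous}. Section~\ref{sec:pfaffian} contains the Pfaffian formulas and Section~\ref{sec:prescribed} the anonymity theorem.

\section{Setup}\label{sec:setup}

\subsection{Spacetime graphs}

A \emph{spacetime graph} is a finite directed acyclic graph with edge weights~$w$ in a commutative ring~$R$, together with a set $\mathcal X$ of \emph{sources} and a set $\cY$ of \emph{targets}, each linearly ordered by~$\prec$. We assume that every vertex has a path to a target. The weight of a path is the product of its edge weights, and $W(v\to y)$ is the total weight of the paths from $v$ to~$y$.

By attaching a new terminal edge of weight~$1$ to each target, we may assume that each target has one incoming edge, has no outgoing edge, and is not a source. We fix a linear \emph{time order} of the vertices in which all edges point forward and the targets come last.

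\subsection{Planarity}

The two conditions used in~\cite{Sn} are as follows.
\begin{enumerate}[label=(P\arabic*)]
\item \emph{Crossing property.} If $x\prec x'$ and $y'\prec y$, then each path from $x$ to~$y$ meets each path from $x'$ to~$y'$.
\item \emph{Consecutive collision property.} If $x\prec x'\prec x''$, and two paths from $x$ and~$x''$ end at a common vertex, then each path from $x'$ to a target meets one of them.
\end{enumerate}
Condition (P1) is the hypothesis of the LGV lemma in the form given by Stembridge~\cite{Ste}. Both conditions hold for simple random walks started at even sites. We always say which of them is assumed.

\subsection{Reaction rules}

Fix finite sets of \emph{species} $\sA,\sB,\dots$, of \emph{single marks} $\mu,\mu',\dots$ and of \emph{pair marks} $\nu,\nu',\dots$. Let $K_0$ be the polynomial ring over~$R$ in the marks.

\begin{definition}[Reaction rule]
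A \emph{reaction rule} assigns to each ordered pair of species an $R$-linear combination $\sA*\sB$ of terms of three kinds:
\begin{itemize}
\item $\mu\sC$: coalescence into an \emph{heir} of species~$\sC$ and a ghost marked~$\mu$;
\item $\nu$: annihilation into an ordered ghost pair marked~$\nu$;
\item $\mu\mu'$: annihilation into two ghosts whose pairing is not recorded.
\end{itemize}
Extend $*$ to a $K_0$-bilinear product, with unit~$1$, on the free $K_0$-module spanned by $1$ and the species. The rule is \emph{associative}, or \emph{commutative}, if this product is.
\end{definition}

The coefficients need not be probabilities. A product equal to zero forbids the collision.

\begin{example}\label{ex:rules}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The \emph{mixed rule} is $\sA*\sA=(1-\theta)\mu\sA+\theta\nu$. Like every one-species rule it is commutative, and hence satisfies $(\sA*\sA)*\sA=\sA*(\sA*\sA)$. The case $\theta=1$ is the model of~\cite{Sn}.
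\item Let the species be the subintervals of $\{1,\dots,n\}$, with $[i,j]*[j+1,l]=\mu_j\,[i,l]$ and all other products zero. This associative rule is the model of~\cite{SU}.
\item Let the species $\sA_g$ be indexed by the elements $g\ne1$ of a finite group, as for the domain walls of a Potts chain. Put $\sA_g*\sA_{g'}=\mu\sA_{gg'}$, where $\sA_1$ stands for~$\mu$. This rule is associative. If we record the pairing of the annihilation ghosts, by setting $\sA_g*\sA_{g^{-1}}=\nu$ instead, then associativity fails for every group of order at least~$3$. Indeed, for $g'\ne g$ the two bracketings of $\sA_g*\sA_{g^{-1}}*\sA_{g'}$ give $\nu\sA_{g'}$ and $\mu^2\sA_{g'}$.
\end{enumerate}
\end{example}

\subsection{Evolutions and final states}\label{sec:evolutions}

Place particles of species $\sA_1,\dots,\sA_n$ at sources $x_1\preceq\dots\preceq x_n$. The particles that have not been destroyed are \emph{active}. We keep them in a list, initially in the order $1,\dots,n$. As long as some active particle is not at a target, let $v$ be the earliest vertex occupied by an active particle, and make one of the following moves.
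\begin{itemize}
\item \emph{Step.} If there is one active particle at~$v$, it follows an outgoing edge.
\item \emph{Reaction.} Otherwise the first two particles at~$v$ in the list, of species $\sA$ and~$\sB$, are replaced according to a term of $\sA*\sB$. An heir stays at~$v$ and takes the place of the first of them in the list. Each new ghost follows its own path from $v$ to a target.
\end{itemize}
An \emph{evolution} is a complete sequence of moves. Its weight is the product of the coefficients of the chosen terms and the weights of all edges traversed, counted with multiplicity.

At most one active particle ever leaves a given vertex, so the survivors end at distinct targets. The \emph{final state}~$\cF$ consists of their positions $y_1\prec\dots\prec y_s$ and species $\sC_1,\dots,\sC_s$, the multiset of marked ghosts $(\mu,y)$, and the multiset of marked pairs $(\nu,y,y')$. It involves $n$ positions, counted with multiplicity. Let $Z(\cF)$ be the total weight of the evolutions that end in~$\cF$.

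\section{The reaction formula}\label{sec:formula}

\subsection{Formal variables}

Let $K$ be the polynomial ring over~$R$ in variables $\mu(y)$ and $\nu(y,y')$, for all marks and targets. Consider the free associative $K$-algebra on the letters $\sA(y)$, for all species and targets. A final state is encoded by the monomial
\[
[\cF]=\prod_{\text{ghosts}}\mu(y)\prod_{\text{pairs}}\nu(y,y')\cdot\sC_1(y_1)\cdots\sC_s(y_s).
\]
For a vector $t=(t_y)_{y\in\cY}$ of central indeterminates, put
\[
\sA(t)=\sum_y t_y\sA(y),\qquad \mu(t)=\sum_y t_y\mu(y),\qquad \nu(t)=\sum_{y,y'}t_yt_{y'}\nu(y,y').
\]
Substituting these for the species and the marks defines $(\sA*\sB)(t)$. The difference
\[
r_{\sA\sB}(t)=\sA(t)\sB(t)-(\sA*\sB)(t)
\]
is a quadratic form in~$t$. Write $r_{\sA\sB}[y,y']$ for its coefficient of $t_yt_{y'}$.

\begin{definition}[Ghost algebra]
The \emph{ghost algebra} $\cU$ is the quotient of the free algebra by the two-sided ideal generated by all $r_{\sA\sB}[y,y']$.
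\end{definition}

The relations can be read as \emph{sorting rules}:
\begin{equation}\label{eq:sort}
\begin{aligned}
\sA(y)\sB(y')&\longrightarrow-\sA(y')\sB(y)+[t_yt_{y'}]\,(\sA*\sB)(t)\qquad(y\succ y'),\\
\sA(y)\sB(y)&\longrightarrow[t_y^2]\,(\sA*\sB)(t),
\end{aligned}
\end{equation}
where the brackets extract a coefficient. Repeated sorting turns any word into a combination of the monomials~$[\cF]$.

\subsection{The theorem}

\begin{definition}[Karlin--McGregor formula]\label{def:km}
A \emph{Karlin--McGregor formula} for the initial species $\sA_1,\dots,\sA_n$ is an identity
\begin{equation}\label{eq:km}
Z(\cF)=\sum_{z\in\cY^n}c(z,\cF)\prod_{I=1}^nW(x_I\to z_I)\qquad\text{for all }\cF,
\end{equation}
in which $c(z,\cF)\in R$ vanishes unless $z$ is a rearrangement of the positions of~$\cF$, and is unchanged when a strictly increasing map is applied to all positions.
\end{definition}

\begin{theorem}[Reaction formula]\label{thm:main}
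\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose that the rule is associative. Then the monomials $[\cF]$ form an $R$-basis of~$\cU$, so that sorting gives a unique expansion
\begin{equation}\label{eq:c}
\sA_1(z_1)\cdots\sA_n(z_n)=\sum_\cF c(z,\cF)\,[\cF].
\end{equation}
With these coefficients, \eqref{eq:km} is a Karlin--McGregor formula on every spacetime graph satisfying \textup{(P1)} and \textup{(P2)}. If the rule is also commutative, \textup{(P1)} alone suffices.
\item Let $R=\CC$. Suppose that each triple of initial species has a Karlin--McGregor formula for simple random walk, valid with the same coefficients for all even $x_1<x_2<x_3$ and all numbers of steps~$T$. Then the rule is associative.
\end{enumerate}
\end{theorem}

Condition (P1) cannot be dropped, since the case of two survivors out of two particles is the LGV lemma.

\subsection{Example}

For the mixed rule and $y\succ y'$, the word $\sA(y)\sA(y')$ sorts to
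\[
-\sA(y')\sA(y)+(1-\theta)\bigl(\mu(y)\sA(y')+\mu(y')\sA(y)\bigr)+\theta\bigl(\nu(y,y')+\nu(y',y)\bigr).
\]
The first term supplies the negative term of the $2\times2$ determinant. The others show that a given placement of an heir and a ghost at $y,y'$ has weight $(1-\theta)W(x_1\to y)W(x_2\to y')$, and that a given placement of a ghost pair has weight $\theta\,W(x_1\to y)W(x_2\to y')$.

\section{Proof of the reaction formula}\label{sec:proof}

\subsection{Consequences of planarity}

The \emph{trail} of an active particle is its path so far, where an heir inherits the trail of its first parent. The sources of the trails increase weakly along the list. Once a particle has left a vertex, all active particles are at later vertices, and no other active particle leaves that vertex. Therefore two trails can meet only at a common current endpoint.

\begin{lemma}\label{lem:planar}
\leavevmode
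\begin{enumerate}[label=\textup{(\alph*)}]
\item Under \textup{(P1)}, the positions in the final list increase strictly.
\item Under \textup{(P2)}, two reacting particles are adjacent in the list.
\item Under \textup{(P1)}, if a particle at~$u$ lies in the list between two particles reacting at~$v$, then $W(u\to y)W(v\to y')$ is symmetric in $y,y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because the final trails are disjoint.

Suppose that a particle at~$u$ lies between two particles reacting at~$v$. These are the first two at~$v$, so $u$ is strictly later than~$v$. The middle trail is thus disjoint from the two outer trails, and the three sources are strictly ordered. Any continuation of the middle trail to a target stays later than~$v$ and also avoids the outer trails. This contradicts (P2) and proves~(b).

For (c), take paths $P\colon u\to y$ and $P'\colon v\to y'$. We claim that they meet. This is clear if $y=y'$. Otherwise prepend the middle trail to~$P$. Prepend to~$P'$ the trail of the first reacting particle if $y\prec y'$, and that of the second if $y\succ y'$. The extended paths meet by (P1). The two sets of added vertices are disjoint and precede~$v$, while no vertex of $P$ or~$P'$ precedes~$v$. So $P$ meets~$P'$. Exchanging their tails at the earliest common vertex is a weight-preserving bijection that interchanges $y$ and~$y'$.
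\end{proof}

\subsection{The conserved product}

For a vertex~$v$, let $t^v$ be the vector $(W(v\to y))_{y\in\cY}$, and write $\sA(v)=\sA(t^v)$. For a target~$v$ this agrees with the earlier notation.

\begin{proposition}\label{prop:product}
Assume \textup{(P1)}, and assume that \textup{(P2)} holds or the rule is commutative. Then in~$\cU$
\begin{equation}\label{eq:product}
\sA_1(x_1)\cdots\sA_n(x_n)=\sum_\cF Z(\cF)\,[\cF].
\end{equation}
\end{proposition}

\begin{proof}
Assign a \emph{value} to each partial evolution: the product of the variables of the ghosts released so far, times the product of the elements $\sA(u)$ of the active particles in list order. The initial value is the left side of~\eqref{eq:product}. A complete evolution has value~$[\cF]$, by Lemma~\ref{lem:planar}(a). It therefore suffices to show that the value before a move is the weighted sum of the values after it.

For a step, this is the identity $\sA(v)=\sum_{v\to v'}w(v\to v')\sA(v')$. For a reaction of adjacent particles it is the relation
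\[
\sA(v)\sB(v)=(\sA*\sB)(t^v),
\]
since $\mu(t^v)$ and $\nu(t^v)$ are exactly the sums over the paths of the new ghosts. Under (P2) there is no other case.

Suppose now that the rule is commutative, and that a particle of species~$\sC$ at~$u$ lies between the reacting particles $\sA$ and~$\sB$. By Lemma~\ref{lem:planar}(c), the array $m_{yy'}=t^u_yt^v_{y'}$ is symmetric. The defining relations give
\[
\sC(u)\sB(v)=\sum_{y\succeq y'}m_{yy'}\,[t_yt_{y'}](\sC*\sB)(t)
=\sum_{y\succeq y'}m_{yy'}\,[t_yt_{y'}](\sB*\sC)(t)=\sB(v)\sC(u).
\]
We can thus move $\sB(v)$ to the left until it is next to $\sA(v)$, and conclude as before.
\end{proof}

\subsection{Independence of the final states}

We use Bergman's diamond lemma \cite[Theorem~1.2]{Ber} in the following form. Order the words of a free algebra over a commutative ring by a partial order that is compatible with concatenation and has no infinite descending chains. Consider relations, each equal to a word of length two minus a combination of smaller words, with distinct leading words. Suppose that whenever $ab$ and~$bc$ are the leading words of relations $r$ and~$r'$, the element $rc-ar'$ is a linear combination of elements $w_1r''w_2$, where $w_1,w_2$ are words, $r''$ is a relation, and the leading word is smaller than~$abc$. Then the words containing no leading word form a basis of the quotient.

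\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)}]
Compare words first by length, and then lexicographically by their sequences of positions. The leading words are the left sides of~\eqref{eq:sort}, and a word avoids them exactly when its positions increase strictly. The overlaps are the words $\sA(y_1)\sB(y_2)\sC(y_3)$ with $y_1\succeq y_2\succeq y_3$.

In the free algebra we have
\begin{equation}\label{eq:overlap}
r_{\sA\sB}(t)\,\sC(t)-\sA(t)\,r_{\sB\sC}(t)=\sA(t)\,(\sB*\sC)(t)-(\sA*\sB)(t)\,\sC(t).
\end{equation}
Modulo $K[t]$-linear combinations of the forms $r_{\sA'\sB'}(t)$, the right side equals
\[
\bigl(\sA*(\sB*\sC)-(\sA*\sB)*\sC\bigr)(t)=0.
\]
Take the coefficient of $t_{y_1}t_{y_2}t_{y_3}$ in~\eqref{eq:overlap}. On the right we get a $K$-linear combination of relations, whose leading words have length two. On the left we get
\begin{equation}\label{eq:ambiguity}
r_{\sA\sB}[y_1,y_2]\,\sC(y_3)-\sA(y_1)\,r_{\sB\sC}[y_2,y_3],
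\end{equation}
together with similar terms in which $\sC$ has a position other than~$y_3$, respectively $\sA$ has a position other than~$y_1$. The leading words of these extra terms carry rearrangements of $(y_1,y_2,y_3)$ other than the weakly decreasing one, so they are smaller than the overlap. Thus \eqref{eq:ambiguity} has the form required by the diamond lemma, and the $[\cF]$ form an $R$-basis of~$\cU$.

Each sorting rule preserves the multiset of positions and uses only their order, so the coefficients in~\eqref{eq:c} are of the kind required in Definition~\ref{def:km}. Expanding the left side of~\eqref{eq:product} by linearity and comparing coefficients of~$[\cF]$ gives~\eqref{eq:km}.
\end{proof}

\subsection{Necessity of associativity}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)}]
Start with species $\sA,\sB,\sC$. Let $\overline\cF$ be the monomial in marks and species obtained from $[\cF]$ by erasing all positions. Let $X_T$ be the endpoints of three independent walks from $x=(x_1,x_2,x_3)$. By~\eqref{eq:km},
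\[
\sum_\cF Z(\cF)\,\overline\cF=\EE\sum_\cF c(X_T,\cF)\,\overline\cF .
\]
The sum under the expectation depends only on the relative order of the coordinates of~$X_T$. As $T\to\infty$, each strict order has limiting probability~$1/6$. Hence the right side has a limit that does not depend on~$x$.

Let $q(x)$ be the probability that the first collision is between particles $1$ and~$2$. Any two walks eventually meet, and the first collision cannot involve all three. So the left side tends to
\[
q(x)\,(\sA*\sB)*\sC+(1-q(x))\,\sA*(\sB*\sC).
\]
As $m\to\infty$ we have $q(0,2,2m)\to1$ and $q(0,2m-2,2m)\to0$. The two bracketings are therefore equal.
\end{proof}

\section{Continuous processes}\label{sec:continuous}

Let $X^1,\dots,X^n$ be independent copies of a real-valued Markov process with right-continuous paths, started at $x_1\le\dots\le x_n$. As in \cite[Section~5]{Sn}, assume that the joint process is strong Markov, that two trajectories cannot exchange order without meeting, and that meeting times are stopping times. Brownian motion and birth-death chains are examples. Take $R=\RR$.

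A \emph{labeling} declares each trajectory to be an active particle of some species, a marked ghost, or a member of a marked pair. When active trajectories meet, we relabel the first two consecutive ones that coincide, according to a term of their product. An heir follows the first of the two trajectories. We repeat this up to and including time~$T$. Weighting by the coefficients of the chosen terms defines a signed measure~$Z$ on final states. It is their law when the coefficients are probabilities.

\begin{theorem}[Continuous reaction formula]\label{thm:continuous}
For an associative rule and a bounded measurable function~$\phi$ of the final state,
\[
\int\phi\,dZ=\EE\sum_\cF c(X_T,\cF)\,\phi(\cF),
\]
with the coefficients defined by~\eqref{eq:c}.
\end{theorem}

\begin{proof}
The $[\cF]$ form a basis of~$\cU$ also for $\cY=\RR$, since a linear dependence would involve only finitely many positions. Extend $\phi$ linearly to~$\cU$. A labeling~$\Lambda$ and endpoints $z\in\RR^n$ define a monomial $\Lambda(z)\in\cU$, with the active letters in the order of their indices. The function $z\mapsto\phi(\Lambda(z))$ is bounded and measurable. For the initial labeling, $\EE\,\phi(\Lambda(X_T))$ is the right side of the theorem.

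Suppose that a reaction occurs by time~$T$. Given the past at that moment, the law of~$X_T$ is invariant under the exchange of the two colliding coordinates. By the defining relations of~$\cU$, the monomial $\Lambda(z)$ and the weighted sum of the relabeled monomials have the same symmetrization in these two coordinates. So the relabeling does not change the expectation. After at most $n$ reactions no further one occurs by time~$T$. The active trajectories are then strictly ordered at time~$T$, and $\Lambda(X_T)$ is the monomial of the final state.
\end{proof}

\section{Mixed reactions and Pfaffians}\label{sec:pfaffian}

\subsection{The Pfaffian formula}

Consider one species, with $\sA*\sA=\mu\sA+\nu$. Give each survivor at~$y$ an extra weight $h(y)$, each single ghost at~$y$ a weight $f(y)$, and each ghost pair at $(a,b)$ a weight $g(a,b)$. The probabilities $1-\theta$ and~$\theta$ are absorbed into $f$ and~$g$. Put
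\[
H(v)=\sum_yW(v\to y)h(y),\qquad F(v)=\sum_yW(v\to y)f(y).
\]
After summation over the ghost paths, a coalescence at~$v$ has weight $F(v)$, and an annihilation at~$v$ has weight
\begin{equation}\label{eq:beta}
\beta(v)=\sum_{a,b}W(v\to a)W(v\to b)\,g(a,b).
\end{equation}
More generally, we allow the weight $\beta(v)$ of an annihilation to be an arbitrary function of the vertex. Let $\cZ(u_1,\dots,u_n)$ be the total weight of the evolutions started from the vertices $u_1,\dots,u_n$.

For an array $(B_{IJ})_{I<J}$, we write $\Pf(B)$ for the Pfaffian of its antisymmetric extension. The notations $\Pf(B\mid\kappa)$ and $\Pf(B\mid\gamma,\kappa)$ mean that the listed vectors are appended as last columns, with zeros in the corner.

Given a function $N$ of two arguments and a list $u_1,\dots,u_n$, abbreviate $H_I=H(u_I)$, $F_I=F(u_I)$ and $N_{IJ}=N(u_I,u_J)$. Define
\begin{equation}\label{eq:M}
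\begin{aligned}
M_{IJ}&=N_{IJ}-[J\text{ odd}]\,H_IF_J-[I\text{ even}]\,F_IH_J+[I\text{ even}][J\text{ odd}]\,F_IF_J,\\
m_I&=H_I-[I\text{ even}]\,F_I .
\end{aligned}
\end{equation}
Let $\Psi(u_1,\dots,u_n)$ be $\Pf(M)$ for even~$n$ and $\Pf(M\mid m)$ for odd~$n$. For the empty list, $\Psi=1$.

\begin{theorem}[Mixed Pfaffian]\label{thm:pf}
Suppose that either
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{(P1)} holds and $\beta$ is given by~\eqref{eq:beta}, or
\item \textup{(P2)} holds and $\beta$ is arbitrary.
\end{enumerate}
Then $\cZ(x_1,\dots,x_n)=\Psi(x_1,\dots,x_n)$, with $N_{IJ}=\cZ(x_I,x_J)$. In case~\textup{(i)},
\[
N_{IJ}=\sum_{y,y'}W(x_I\to y)\,W(x_J\to y')\,N_0(y,y')\qquad(I<J),
\]
where
\[
N_0(y,y')=\begin{cases}
h(y)h(y')&\text{if }y\prec y',\\
f(y)h(y)+g(y,y)&\text{if }y=y',\\
f(y)h(y')+h(y)f(y')-h(y)h(y')+g(y,y')+g(y',y)&\text{if }y\succ y'.
\end{cases}
\]
\end{theorem}

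The theorem asserts polynomial identities with integer coefficients. We may therefore prove it with all weights taken as indeterminates over~$\QQ$.

\subsection{Completing the square}

For the next lemma, $H$, $F$ and~$N$ are arbitrary functions on any set. Put
\begin{equation}\label{eq:shift}
\begin{gathered}
\kappa_I=H_I-\tfrac12F_I,\qquad \gamma_I=\tfrac12(-1)^{n-I}F_I,\qquad C_{IJ}=-\gamma_I\gamma_J,\\
B_{IJ}=N_{IJ}-\tfrac12H_IF_J-\tfrac12F_IH_J+\tfrac14F_IF_J .
\end{gathered}
\end{equation}
For $S\subseteq\{1,\dots,n\}$, let $Q_S(B)$ be $\Pf(B_S)$ if $|S|$ is even and $\Pf(B_S\mid\kappa_S)$ if $|S|$ is odd. The subscript denotes restriction to~$S$.

\begin{lemma}\label{lem:pf}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Psi(u_1,\dots,u_n)=\sum_SQ_S(B)\prod_{I\notin S}\tfrac12F_I$.
\item If $N_{IJ}=H_IH_J$ for all $I<J$, then $\Psi(u_1,\dots,u_n)=\prod_IH_I$.
\item Suppose that two adjacent entries of the list equal~$v$. Let $\Psi_1$ and~$\Psi_0$ be the values of~$\Psi$ after deleting one and both of them, respectively. Then
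\[
\Psi=F(v)\,\Psi_1+\bigl(N(v,v)-F(v)H(v)\bigr)\Psi_0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Work in the exterior algebra on $\xi_1,\dots,\xi_n$. Identify a vector $\kappa$ with $\sum_I\kappa_I\xi_I$ and an array $B$ with $\sum_{I<J}B_{IJ}\xi_I\xi_J$. Write $\xi_S$ for the increasing product over~$S$, and call the coefficient of $\xi_1\cdots\xi_n$ the \emph{top coefficient}. By the definition of the Pfaffian,
\begin{equation}\label{eq:exp}
e^B(1+\kappa)=\sum_SQ_S(B)\,\xi_S .
\end{equation}
An array of ones has Pfaffian~$1$. Hence the coefficient of $\xi_{S'}$ in $e^C(1+\gamma)$ is $(-1)^{\lfloor d/2\rfloor}\prod_{I\in S'}\gamma_I$, where $d=|S'|$. If $S'$ is the complement of~$S$, then sorting $\xi_S\xi_{S'}$ takes $\sum_{I\in S'}(n-I)-\binom d2$ transpositions. Since $\binom d2\equiv\lfloor d/2\rfloor\pmod 2$, all signs cancel:
\begin{equation}\label{eq:top}
\text{the top coefficient of }\ \xi_S\,e^C(1+\gamma)\ \text{ is }\ \prod_{I\notin S}\tfrac12F_I .
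\end{equation}
The sum in (a) is thus the top coefficient of $e^{B+C}(1+\kappa)(1+\gamma)$. The even and odd parts of this element are
\[
e^{B+C+\kappa\gamma}\qquad\text{and}\qquad e^{B+C-\kappa\gamma}(\kappa+\gamma).
\]
Substituting~\eqref{eq:shift} gives $B+C+(-1)^n\kappa\gamma=M$, and also $\kappa+\gamma=m$ for odd~$n$. This proves~(a).

In (b) we have $B_{IJ}=\kappa_I\kappa_J$. So $Q_S(B)=\prod_{I\in S}\kappa_I$, and the sum in (a) is $\prod_I(\kappa_I+\frac12F_I)$.

For (c), split the sum in (a) according to how many of the two entries lie in~$S$. The sets containing neither contribute $\frac14F(v)^2\Psi_0$. Those containing exactly one contribute $F(v)\bigl(\Psi_1-\frac12F(v)\Psi_0\bigr)$. If $S$ contains both, subtract the row and column of one from those of the other. The only remaining entry in that row is $N(v,v)-F(v)H(v)+\frac14F(v)^2$, so these sets contribute this entry times~$\Psi_0$. Adding the three contributions gives~(c).
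\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pf}]
(i) Apply the lemma to vectors $t=(t_y)$, where $H$, $F$ and~$N$ are the linear and bilinear extensions of $h$, $f$ and~$N_0$. Then $\Psi$ is multilinear. With the substitutions $\mu\mapsto f$ and $\nu\mapsto g$, it defines a linear functional on the free algebra. We have
\[
N(t,t)-F(t)H(t)=\sum_{y,y'}t_yt_{y'}\,g(y,y').
\]
So Lemma~\ref{lem:pf}(c), for a vector $t$ of indeterminates, says that $\Psi$ vanishes on the ideal of relations. By Lemma~\ref{lem:pf}(b), $\Psi$ sends $[\cF]$ to the product of the weights $h,f,g$ of its members. Applying $\Psi$ to~\eqref{eq:product}, which needs only (P1) for this commutative rule, gives $\cZ(x_1,\dots,x_n)=\Psi(t^{x_1},\dots,t^{x_n})$. The case $n=2$ identifies $N(t^{x_I},t^{x_J})$ with $\cZ(x_I,x_J)$.

(ii) Apply the lemma to vertices, with $N(u,u')=\cZ(u,u')$. As in Proposition~\ref{prop:product}, we check that $\Psi$ of the active list is preserved by each move. For a step from~$v$, every other active particle is at a later vertex~$u$. Hence each of $H(v)$, $F(v)$, $N(v,u)$ and $N(u,v)$ is the weighted sum of its values at the successors of~$v$, and $\Psi$ is linear in these quantities. For a reaction at~$v$, the particles are adjacent by Lemma~\ref{lem:planar}(b), and $N(v,v)=F(v)H(v)+\beta(v)$. Lemma~\ref{lem:pf}(c) then gives $\Psi=F(v)\Psi_1+\beta(v)\Psi_0$, as required. In the final list the targets are distinct, and Lemma~\ref{lem:pf}(b) gives $\Psi=\prod_l h(y_l)$.
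\end{proof}

\begin{remark}
The proof of (i) computes the weighted sum of the coefficients in~\eqref{eq:c} as a Pfaffian, for each~$z$. Every term of that Pfaffian is a product of functions of disjoint sets of coordinates. By independence and Theorem~\ref{thm:continuous}, case~(i) therefore holds for continuous processes and bounded measurable $h,f,g$, with integrals in place of sums.
\end{remark}

\subsection{The annihilation determinant}

In the same exterior algebra, put
\[
\omega_y=\sum_IW(x_I\to y)\,\xi_I,\qquad
\omega_{a,b}=\sum_{I<J}W\bigl(x_I\to\max(a,b)\bigr)W\bigl(x_J\to\min(a,b)\bigr)\,\xi_I\xi_J .
\]

\begin{corollary}\label{cor:det}
Assume \textup{(P1)} only. For pure annihilation, count each evolution once for each numbering of its ghost pairs. The total weight of those with survivors at $y_1\prec\dots\prec y_s$ and with pair~$j$ at $(a_j,b_j)$, for $1\le j\le k$, is the top coefficient of
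\[
\omega_{y_1}\cdots\omega_{y_s}\,\omega_{a_1,b_1}\cdots\omega_{a_k,b_k}.
\]
\end{corollary}

This coefficient is the determinant of \cite[Theorem~3.1]{Sn}. Indeed, a determinant is the exterior product of its columns, and the rule given there for the formal variables turns the product of the two columns of pair~$j$ into~$\omega_{a_j,b_j}$.

\begin{proof}
For $f=0$ we have $m=\sum_yh(y)\omega_y$ and
\[
M=\sum_{y\prec y'}h(y)h(y')\,\omega_y\omega_{y'}+\sum_{a,b}g(a,b)\,\omega_{a,b}.
\]
By Theorem~\ref{thm:pf}(i), $\cZ$ is the top coefficient of $e^M(1+m)$. Formula~\eqref{eq:exp} for the array and the vector of ones, applied to the anticommuting elements $h(y)\omega_y$, gives
\[
e^M(1+m)=\prod_y\bigl(1+h(y)\omega_y\bigr)\cdot\exp\Bigl(\sum_{a,b}g(a,b)\,\omega_{a,b}\Bigr),
\]
with the product in increasing order. Now extract the coefficient of $\prod_lh(y_l)\prod_jg(a_j,b_j)$. The exponential contributes the reciprocal of the product of the factorials of the multiplicities of equal pairs. That product is the number of numberings that give the prescribed state.
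\end{proof}

\begin{remark}
Condition (P2) is needed to locate the annihilations, although it is not needed to locate the ghosts. Take unit edges $x_1\to v$, $x_3\to v$, $v\to v'$, $x_2\to v'$ and $v'\to y$. Then (P1) holds and (P2) fails. For $f=0$ and $h=1$ we get $\cZ=\beta(v)$ and $\Psi=2\beta(v')-\beta(v)$. These agree when $\beta$ has the form~\eqref{eq:beta}, but not in general.
\end{remark}

\subsection{The ring}

Let $L\ge4$ be even. Take the vertices $(t,u)$ with $0\le t\le T$, $0\le u<L$ and $t+u$ even. Join $(t,u)$ to $(t+1,u\pm1\bmod L)$ by edges with arbitrary complex weights. The particles start at time~$0$ at sites $x_1\le\dots\le x_n$ and stop at time~$T$, and $\beta$ is arbitrary.

For two vertices $u,u'$ of equal time, let $B^\pm(u,u')$ be the total weight of two purely annihilating particles started there, with the following modified weights: $h-f/2$ for a survivor, $\beta+F^2/4$ for an annihilation, and an extra factor $\pm1$ for each step between the sites $0$ and $L-1$. Put $B^\pm_{IJ}=B^\pm(x_I,x_J)$, and keep $\kappa,\gamma,C$ from~\eqref{eq:shift}.

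\begin{theorem}[Ring formula]\label{thm:ring}
On the ring,
\[
\cZ(x_1,\dots,x_n)=\begin{cases}
\Pf(B^++C)+\Pf(B^-+C\mid\gamma,\kappa)&\text{for even }n,\\
\Pf(B^++C\mid\gamma)+\Pf(B^-+C\mid\kappa)&\text{for odd }n.
\end{cases}
\]
\end{theorem}

\begin{proof}
The right side is the top coefficient of $(e^{B^+}+e^{B^-}\kappa)\,e^C(1+\gamma)$. By \eqref{eq:exp} and~\eqref{eq:top} it equals
\begin{equation}\label{eq:ring}
\sum_{|S|\text{ even}}Q_S(B^+)\prod_{I\notin S}\tfrac12F_I+\sum_{|S|\text{ odd}}Q_S(B^-)\prod_{I\notin S}\tfrac12F_I .
\end{equation}
We follow this expression along an evolution, keeping the list sorted by site. At each time we first carry out all reactions, and then move all particles at once. Since $B^\pm(v,v)=\beta(v)+F(v)^2/4$, and deleting two indices preserves the parity of~$|S|$, the proof of Lemma~\ref{lem:pf}(c) shows that reactions preserve~\eqref{eq:ring}. The proof of Lemma~\ref{lem:pf}(b) gives the correct final value.

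For a step, expand each factor of each term over the moves of the one or two particles on which it depends. At most one particle passes between $0$ and $L-1$. If none does, the list stays sorted. Otherwise that particle must be moved to the other end of the list, which affects only the sets~$S$ containing it. For even $|S|$, the cyclic permutation changes the sign of the Pfaffian. It also moves the entries of that particle across the diagonal, and restoring their signs changes the sign back. For odd $|S|$, the cyclic permutation is even, and the signs of those entries are restored by the factor $-1$ in the definition of~$B^-$, while the last column is unchanged. So steps preserve~\eqref{eq:ring} as well.
\end{proof}

\section{Prescribed annihilation}\label{sec:prescribed}

\subsection{Histories}

Let $X^1,\dots,X^n$ be independent simple random walks from even integers $x_1<\dots<x_n$, with $T$-step transition probabilities~$p_T$. Two active walks that meet become a ghost pair. Three active walks never meet at one site, and we order simultaneous collisions from left to right.

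Fix $k$ with $s=n-2k\ge0$. A \emph{history}~$\eta$ is a sequence of $k$ pairs of particles, each pair adjacent among the particles not yet removed, together with a labeling of these pairs by $1,\dots,k$. Let $I_j<J_j$ be the pair labeled~$j$, and let $S_1<\dots<S_s$ be the remaining particles, the \emph{survivors} of~$\eta$. For
\[
z=(y_1,\dots,y_s,a_1,b_1,\dots,a_k,b_k),
\]
let $Z^\eta_T(z)$ be the probability that the sequence of collisions up to time~$T$ is that of~$\eta$, that $X_T^{S_l}=y_l$ for all~$l$, and that $(X_T^{I_j},X_T^{J_j})=(a_j,b_j)$ for all~$j$. For a complex function $\phi$ on histories, put $Z_T^\phi=\sum_\eta\phi(\eta)Z_T^\eta$.

An \emph{ordering class} $\cO\subset\ZZ^n$ is the set of all $z$ whose coordinates are in a prescribed strict order, with $y_1<\dots<y_s$.

\begin{theorem}[Anonymity]\label{thm:anon}
Fix $n$, $k$, the starting points and an ordering class~$\cO$. If $\phi$ is not constant, then for every sufficiently large~$T$ the restriction of $Z^\phi_T$ to~$\cO$ is not a complex linear combination of the functions
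\begin{equation}\label{eq:products}
z\mapsto\prod_{I=1}^np_T(x_I\to z_{\pi(I)}),\qquad\pi\in\mathfrak S_n .
\end{equation}
\end{theorem}

For constant $\phi$, such a combination exists for all~$T$ by Corollary~\ref{cor:det}. If $n\ge3$ and $k\ge1$ there are at least two histories, so the theorem applies to the indicator of any nonempty proper set of them. The prescribed annihilation weight of \cite[Appendix~A]{Sn} is the case of a single history with $k=1$.

The proof passes to a Laplace transform. A Karlin--McGregor formula makes this transform extend analytically to all of~$\RR^n$. Its singularities then determine $\phi(\eta)$, one collision at a time, by a formula that does not involve~$\eta$.

\subsection{The transform}

Put $e_\alpha(t,u)=e^{\alpha u}(\cosh\alpha)^{-t}$. For $\zeta\in\RR^n$, let $\PP^\zeta$ be the law of independent $\pm1$ walks from $x_1,\dots,x_n$ with drifts $\tanh\zeta_I$. Its density up to time~$t$ is $e^{-\langle\zeta,x\rangle}\prod_Ie_{\zeta_I}(t,X^I_t)$.

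Let $E_\eta$ be the event that the first $k$ collisions occur and are those of~$\eta$. Let $\sigma$ be the time of the $k$-th collision, with $\sigma=0$ if $k=0$. Then
\begin{equation}\label{eq:tilt}
P_\eta(\zeta):=\sum_{t\ge0}\EE\Bigl[\mathbf 1_{E_\eta\cap\{\sigma=t\}}\prod_Ie_{\zeta_I}(t,X^I_t)\Bigr]=e^{\langle\zeta,x\rangle}\,\PP^\zeta(E_\eta).
\end{equation}
For $\lambda=(\rho_1,\dots,\rho_s,\alpha_1,\alpha_1',\dots,\alpha_k,\alpha_k')\in\RR^n$, define
\begin{equation}\label{eq:G}
G_\eta(\lambda)=\EE\Bigl[\mathbf 1_{E_\eta}\det\bigl(e_{\rho_l}(\sigma,X_\sigma^{S_m})\bigr)_{l,m}\prod_je_{\alpha_j}(\sigma,X_\sigma^{I_j})\,e_{\alpha_j'}(\sigma,X_\sigma^{J_j})\Bigr],
\end{equation}
and put $G^\phi=\sum_\eta\phi(\eta)G_\eta$. Expanding the determinant expresses $G_\eta$ as a signed sum of terms $P_\eta(\zeta)$, where $\zeta$ is a rearrangement of~$\lambda$. In particular, the expectation converges absolutely. Let $\tau_j$ be the operator that exchanges $\alpha_j$ and~$\alpha_j'$.

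\begin{lemma}\label{lem:regular}
Suppose that the last collision of~$\eta$ has label~$j$ and has $\ell$ survivors on its left.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $G_\eta$ is invariant under $\tau_1,\dots,\tau_k$.
\item $P_\eta$ is real analytic where $\zeta_{I_j}\ne\zeta_{J_j}$. Hence $G_\eta$ is real analytic where $\alpha_j\ne\alpha'_j$.
\item $G_\eta$ is also real analytic near each point at which $\alpha_j=\alpha_j'$ differs from every~$\rho_l$ and the number of $\rho_l$ below it is not~$\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), exchange the two trajectories of a pair after their collision.

On $E_\eta\cap\{\sigma=t\}$, the walks $I_j$ and~$J_j$ coincide at time~$t$. Moreover, these two walks and the survivors are weakly ordered by index at time~$t$. In case~(b), the first property contradicts the drifts. In case~(c), the second does, for every assignment of the $\rho_l$ to the survivors. In both cases Hoeffding's inequality shows that $\PP^\zeta(E_\eta,\sigma=t)$ decays exponentially in~$t$, locally uniformly in~$\zeta$. For real $\alpha$ and small real~$\delta$ we have
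\[
|e_{\alpha+i\delta}(t,u)|\le(\cos\delta)^{-t}\,e_\alpha(t,u).
\]
So the series in~\eqref{eq:tilt}, whose terms are analytic, converges uniformly on a complex neighborhood.
\end{proof}

Let $\Delta$ be the convex set where $\alpha_j<\alpha_j'$ for all~$j$. By Lemma~\ref{lem:regular}(b), $G^\phi$ is real analytic on~$\Delta$.

\begin{lemma}\label{lem:entire}
If $Z_T^\phi$ is a combination of the functions~\eqref{eq:products} on~$\cO$ for infinitely many~$T$, then $G^\phi$ agrees on~$\Delta$ with a real analytic function on~$\RR^n$.
\end{lemma}

\begin{proof}
The Karlin--McGregor theorem, applied to the survivors from time~$\sigma$ on, shows that for $y_1<\dots<y_s$
\[
Z^\eta_T(z)=\sum_{\pi\in\mathfrak S_s}\sgn(\pi)\,\PP\bigl(E_\eta,\ \sigma\le T,\ X_T^{S_m}=y_{\pi(m)},\ (X^{I_j}_T,X^{J_j}_T)=(a_j,b_j)\text{ for all }m,j\bigr).
\]
Use the right side to extend $Z_T^\eta$ to all of~$\ZZ^n$. The extension is bounded in absolute value by the sum of the functions~\eqref{eq:products}.

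Multiply by $\prod_ie_{\lambda_i}(T,z_i)$ and sum over~$z$. For $Z_T^\eta$ the result is~\eqref{eq:G} restricted to $\sigma\le T$, which tends to $G_\eta(\lambda)$. For the function~\eqref{eq:products} the result is $\exp(\sum_I\lambda_{\pi(I)}x_I)$. Suppose that the coordinates of~$\lambda$ are in the strict order that defines~$\cO$. Then, by the law of large numbers for the walks with drift, the contribution of $z\notin\cO$ to each of these sums tends to zero.

Let $c(T)$ be the vector of coefficients at time~$T$. Normalize $(1,c(T))$ to unit length and pass to a subsequence along which it converges, to $(c_0,c)\ne0$. We obtain
\[
c_0\,G^\phi(\lambda)=\sum_\pi c_\pi\exp\Bigl(\sum_I\lambda_{\pi(I)}x_I\Bigr)
\]
on an open chamber. The exponentials are linearly independent because the $x_I$ are distinct, so $c_0\ne0$. By Lemma~\ref{lem:regular}(a), we may apply some of the $\tau_j$ to move the chamber into~$\Delta$. The identity then extends to~$\Delta$ by analytic continuation.
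\end{proof}

\subsection{Removing the last collision}

\begin{proposition}\label{prop:peel}
Suppose that $G^\phi$ agrees on~$\Delta$ with a real analytic function $\Phi$ on~$\RR^n$. Then for every history~$\eta$,
\begin{equation}\label{eq:peel}
\phi(\eta)\,\det\bigl(e^{\lambda_ix_I}\bigr)_{i,I}=(\tau_1-1)\cdots(\tau_k-1)\,\Phi .
\end{equation}
\end{proposition}

\begin{proof}
We use induction on~$k$. For $k=0$ this is the definition of~$G^\phi$. Let $k\ge1$. A relabeling of the pairs permutes the coordinates of~$\lambda$ evenly, so we may assume that the last collision of~$\eta$ has label~$1$. Let it have $\ell$ survivors on its left, and write $\alpha,\alpha'$ for $\alpha_1,\alpha_1'$.

Let $\chi$ range over the histories with $k-1$ collisions labeled $2,\dots,k$. In $G_\chi$ the $s+2$ survivor parameters are $\rho_1,\dots,\rho_s,\alpha,\alpha'$. For $0\le m\le s$, let $\chi_m$ be $\chi$ followed by a collision labeled~$1$ with $m$ survivors on its left. Let $\Delta'$ be the set where $\alpha_j<\alpha_j'$ for all $j\ge2$.

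\smallskip\noindent\emph{The sum over the last collision.}
For $u\in\ZZ^{s+2}$, put
\[
\Theta(t,u)=\sum_{i<i'}(-1)^{i+i'+1}\,e_{\alpha'}(t,u_i)\,e_\alpha(t,u_{i'})\,\det\bigl(e_{\rho_l}(t,u_m)\bigr)_{l;\ m\ne i,i'} .
\]
If $u_i=u_{i+1}$, then $\Theta$ equals its term $(i,i+1)$, which has sign~$+1$. Indeed, the terms involving neither index have two equal columns, and the terms involving exactly one of them cancel in pairs.

Define $\Theta_\chi$ by formula~\eqref{eq:G} for~$\chi$, with the determinant replaced by $\Theta$ evaluated at the survivors of~$\chi$. It is a signed sum of terms $P_\chi(\zeta)$. So it is real analytic on~$\Delta'$, by Lemma~\ref{lem:regular}(b) if $k\ge2$ and trivially if $k=1$. Laplace expansion along the rows $\alpha,\alpha'$ gives
\begin{equation}\label{eq:laplace}
(\tau_1-1)\,\Theta_\chi=G_\chi .
\end{equation}

Suppose that $\alpha<\alpha'$. In each term $P_\chi(\zeta)$ of~$\Theta_\chi$, a survivor with parameter~$\alpha'$ lies to the left of a survivor with parameter~$\alpha$. Under $\PP^\zeta$, a further collision therefore occurs almost surely on~$E_\chi$, and $P_\chi(\zeta)=\sum_mP_{\chi_m}(\zeta)$. In other words, we may evaluate the integrand of $\Theta_\chi$ at the time of that collision. There $\Theta$ reduces to one term, and we get
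\begin{equation}\label{eq:last}
\Theta_\chi=\sum_{m=0}^sG_{\chi_m}\qquad(\alpha<\alpha').
\end{equation}

\smallskip\noindent\emph{Isolating one position.}
Put $\phi'(\chi)=\phi(\chi_\ell)$. Using~\eqref{eq:last} to eliminate the functions $G_{\chi_\ell}$ from~$G^\phi$, we find that on~$\Delta$
\begin{equation}\label{eq:split}
\Phi=\sum_\chi\phi'(\chi)\,\Theta_\chi+\Phi_0,
\end{equation}
where $\Phi_0$ is a linear combination of the transforms of histories not of the form~$\chi_\ell$.

Choose a point of~$\Delta'$ at which $\alpha=\alpha'$, with $\ell$ of the $\rho_l$ strictly below this value and the others strictly above it. By Lemma~\ref{lem:regular}, $\Phi_0$ is real analytic and $\tau_1$-invariant on a small ball around this point. All terms of~\eqref{eq:split} are thus analytic on the ball. The identity holds on half of the ball, and hence on all of it. Applying $\tau_1-1$ and using~\eqref{eq:laplace}, we get
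\[
(\tau_1-1)\,\Phi=G^{\phi'}
\]
on the ball, and by analytic continuation on~$\Delta'$. The induction hypothesis, applied to $\phi'$ and $(\tau_1-1)\Phi$, gives~\eqref{eq:peel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anon}]
Suppose that a combination exists for infinitely many~$T$. By Lemma~\ref{lem:entire} and Proposition~\ref{prop:peel}, the identity~\eqref{eq:peel} holds for every history. Its right side does not depend on~$\eta$, and the determinant is not identically zero. Hence $\phi$ is constant.
\end{proof}

\end{document}
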